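\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bD{\mathbf{D}}
\newcommand\bSW{\mathbf{SW}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fS{\mathfrak{S}}
\newcommand\su{\mathfrak{su}}
\newcommand\sD{\mathcal{D}}
\newcommand\sE{\mathcal{E}}
\newcommand\sF{\mathcal{F}}
\newcommand\sL{\mathcal{L}}
\newcommand\sM{\mathcal{M}}
\newcommand\sN{\mathcal{N}}
\newcommand\sO{\mathcal{O}}
\newcommand\sV{\mathcal{V}}
\newcommand\sW{\mathcal{W}}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\hr{\hat r}
\newcommand\PD{\operatorname{PD}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\sgn{\operatorname{sgn}}
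\newcommand\dist{\operatorname{dist}}
\newcommand\sw[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Witten's conjecture in low degrees]
{One-Bubble SO(3) Monopoles, Quadric Bundles, and Witten's Conjecture in Low Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feehan and Leness that Witten's formula for the Donaldson series holds below degree $c+2$, where $c=-\frac14(7\chi+11\sigma)$, for abundant, effective four-manifolds of Seiberg--Witten simple type. The link of a level-one Seiberg--Witten monopole is cut out of a projective bundle by sections of line bundles, so its contribution is a single integral over the four-manifold. The one-bubble gluing theorem behind this description is proved here rather than assumed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Let $X$ be a closed, connected, oriented, smooth four-manifold with $b_1(X)=0$, odd $b_2^+(X)\ge3$, and a homology orientation. In terms of its Euler characteristic and signature, put
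\[
\chi_h=\tfrac14(\chi+\sigma),\qquad c_1^2=2\chi+3\sigma,\qquad c(X)=\chi_h-c_1^2 .
\]
For $w\in H^2(X;\ZZ)$ and $h\in H_2(X;\RR)$, Witten's conjecture \cite{Witten} compares the series
\[
\bD^w_X(h)=D^w_X\big((1+\tfrac12x)e^h\big),\qquad
\bSW^w_X(h)=\sum_{\fs}(-1)^{\frac12(w^2+c_1(\fs)\cdot w)}SW_X(\fs)e^{\langle c_1(\fs),h\rangle},
\]
where $x$ is the class of a point. Let $B$ be the set of basic classes, that is, of classes $c_1(\fs)$ with $SW_X(\fs)\neq0$. The manifold has \emph{SW-simple type} if $K^2=c_1^2$ for all $K\in B$, and is \emph{abundant} if $B^\perp$ contains a hyperbolic sublattice. It is \emph{effective} if, in the $\mathrm{SO}(3)$-monopole cobordism, the pairings with the link of each Seiberg--Witten stratum are multiples of the corresponding Seiberg--Witten invariant \cite[Definition 1.3]{FL}; these pairings are recalled in \S\ref{subsec:cobordism}. Our purpose is to give a short proof of the following theorem of Feehan and Leness.

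\begin{thm}[{\cite[Theorem 1.1]{FL}}]\label{thm:main}
Suppose that $X$ is abundant, effective, and of SW-simple type. There are $\La\in B^\perp$ and $w\in H^2(X;\ZZ)$ with $\La^2=4-(\chi+\sigma)$ and $w-\La\equiv w_2(X)\pmod 2$, and every such pair satisfies
\begin{equation}\label{eq:main}
\begin{aligned}
\bD^w_X(h)&\equiv0\equiv\bSW^w_X(h)&&\pmod{h^{c(X)-2}},\\
\bD^w_X(h)&\equiv2^{2-c(X)}e^{\frac12h\cdot h}\,\bSW^w_X(h)&&\pmod{h^{c(X)+2}}.
\end{aligned}
\end{equation}
\end{thm}

We work on the blow-up $Y$ of $X$ and deduce the theorem from a closed formula for the link pairing $\#_\fs(z)$. The notation is that of \S\ref{sec:prelim}.

\begin{thm}\label{thm:link}
Suppose that $M_\fs$ is zero-dimensional and lies in level one of a moduli space of $\mathrm{SO}(3)$ monopoles of dimension $2N+2$. Put $\xi=\La-c_1(\fs)$. Then $\#_\fs(h^{N-2m}x^m)$ equals
\[
-(-1)^{\frac14(w-\xi)^2}SW_Y(\fs)\int_Y
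\big(\PD[h]-\tfrac12\langle\xi,h\rangle\big)^{N-2m}\big(\PD[x]-\tfrac14\big)^m
\frac{1+\La}{(1+\xi)^2-p_1(\La^+)} .
\]
\end{thm}

Here $\La^+$ is the bundle of self-dual two-forms, so $p_1(\La^+)=c_1^2\PD[x]$. When expanded, this is the zero-dimensional case of the formula in \cite[Theorem 6.1]{FL}.

\subsection{Discussion of the hypotheses}
Abundance serves only to produce $\La$. Simple type makes $M_\fs$ finite whenever $SW(\fs)\ne0$, so we need not treat the positive-dimensional spaces that are also allowed in \cite[Theorem 6.1]{FL}. Effectiveness serves only to discard the strata with $SW(\fs)=0$. As in \cite[\S6.3]{FL}, it is applied to the moduli spaces over $X\#\overline{\CC\PP}^2$ through which the invariants of $X$ are defined. If $w\pmod2$ has no torsion lift, our argument can also be run on $X$ itself.

\subsection{Comparison with earlier work}
The cobordism was proposed by Pidstrigatch and Tyurin \cite{PT}. Like \cite{FL}, we take its foundations from \cite{Feehan,FL1,FL2a,FL2b,Teleman}. These results require no gluing of monopoles.

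The proof in \cite{FL} also quotes a gluing theorem \cite[Theorem 3.8]{FL}. Its existence part is the subject of \cite{FL3}, while injectivity, surjectivity and continuity are referred to a paper then in preparation. The later articles \cite{FLMany,FLMemoir,FLSC}, which reach all degrees, carry these properties for all levels as a hypothesis. One-bubble gluing for anti-self-dual connections is treated in \cite{FLCorners}. For projective surfaces, Witten's formula has an algebro-geometric proof \cite{GNY}.

Our argument differs from that of \cite{FL} in four ways.
\begin{enumerate}
\item We regard the gluing data as null vectors in $\La^+\otimes L$, where $c_1(L)=\xi$, and the Dirac obstruction as a line in the spinor bundle. The link becomes a complete intersection in a projective bundle. This replaces the frame bundles of \cite[\S\S3--4]{FL} and the computations of \cite[\S5.2, \S6.1]{FL}, including the instanton link pairings imported from \cite{Leness}.
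\item One Mayer--Vietoris sequence converts the intersection number to a cup product, in place of \cite[\S5.1]{FL}.
\item We prove the gluing theorem by inverting the first-order deformation operator in weighted norms. The small-eigenvalue estimates for second-order operators in \cite{FL3} are not needed.
\item We blow down the final identity of series, so no blow-up formula for links is needed.
\end{enumerate}

Many of the ingredients are borrowed. Splicing with an obstruction goes back to Taubes \cite{Taubes} and Donaldson \cite{DonConn}. Weighted norms and uniform estimates by rescaling are standard in gluing problems, and our neck estimate is a variant of the Chern--Simons argument in \cite[\S7.3]{DK}. Leness \cite{Leness} computed one-bubble wall-crossing terms in a different projective bundle, obtained from a branched cover of the gluing data after a base change. Lemma \ref{lem:mu} follows \cite[\S4.1]{FL}. The low-degree vanishing is due to Feehan, Kronheimer, Leness and Mrowka \cite{FKLM}, and we rederive it by the method of \cite[Theorem 1.4]{FL2b}.

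\subsection{Guide to the article}
Section \ref{sec:prelim} states the results that we quote about the cobordism. Section \ref{sec:gluing} proves the gluing theorem, Theorem \ref{thm:gluing}. A reader willing to grant it, as \cite{FL} grants its analogue, can pass from its statement to \S\ref{sec:link}, where Theorem \ref{thm:link} is proved. Theorem \ref{thm:main} follows in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Let $Y$ be a closed, connected, oriented four-manifold with $b_1=0$, odd $b_2^+\ge3$, and a homology orientation. Characteristic numbers now refer to $Y$. Fix $w,\La\in H^2(Y;\ZZ)$ with $w-\La\equiv w_2(Y)\pmod2$, and assume that $w$ is \emph{good}: its reduction modulo two has no torsion integral lift.

\subsection{The moduli space of SO(3) monopoles}
Given $\delta\equiv-w^2-3\chi_h\pmod4$, choose a Hermitian rank-two bundle $E$ and a spin$^c$ structure $W$ with
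\[
c_1(E)=w,\qquad p_1(\su(E))=-\delta-3\chi_h,\qquad c_1(W^+)+c_1(E)=\La .
\]
Only $W\otimes E$ enters the equations, so a line bundle may be moved from one factor to the other. A \emph{pair} $\Theta=(A,\Phi)$ consists of a unitary connection on $E$ with fixed determinant and a section of $W^+\otimes E$. Curvatures and connection matrices always mean their trace-free parts, and gauge transformations have determinant one. Let $\sM$ be the moduli space of solutions to
\[
\fS(\Theta):=\big(F_A^+-\tau(\Phi\otimes\Phi^*)_{00},\ D_A\Phi+\vartheta\cdot\Phi\big)=0 .
\]
The subscript denotes the component in $\La^+\otimes\su(E)$. The metric, the automorphism $\tau$ of $\La^+$, and the one-form $\vartheta$ are generic.

The circle acts by $e^{i\theta}[A,\Phi]=[A,e^{i\theta/2}\Phi]$. Its fixed points are the anti-self-dual connections, which form a moduli space of dimension $2\delta$, and the reducible pairs. It acts freely on their complement $\sM^{*,0}$. A point of the Seiberg--Witten moduli space $M_\fs$ is a reducible pair $(A_0,(\Psi,0))$ on $W_\fs\otimes(\CC\oplus L)$, where $c_1(L)=\xi=\La-c_1(\fs)$.

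\smallskip\noindent\textbf{Transversality} \cite{Feehan,Teleman,FL2a}.
The space $\sM^{*,0}$ is cut out transversely and has dimension $2N+2$, where
\begin{equation}\label{eq:dim}
N=\delta+n-1,\qquad n=\tfrac14\big(\La^2+4\chi_h+c(Y)-\delta\big).
\end{equation}
The same holds on the bundles with smaller $c_2$, and each unit of $c_2$ accounts for six dimensions. Each $M_\fs$ is compact, is cut out transversely with dimension $\frac14(c_1(\fs)^2-c_1^2)$, and has no point with $\Psi\equiv0$.

\smallskip\noindent\textbf{Compactness} \cite{FL1}.
The spinors of points of $\sM$ are uniformly bounded. Every sequence in $\sM$ has a subsequence converging to an \emph{ideal monopole} of some level $\ell\ge0$. This is a monopole on the bundle with $c_2$ lowered by $\ell$, together with $\ell$ points of $Y$. Convergence means smooth convergence up to gauge away from these points, with $|F_A|^2$ acquiring a mass $8\pi^2$ at each. The stratum $M_\fs\times\operatorname{Sym}^\ell(Y)$ lies in level
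\begin{equation}\label{eq:level}
\ell=\tfrac14(\xi^2+\delta+3\chi_h).
\end{equation}

\subsection{Kuranishi models and orientations}\label{subsec:kuranishi}
Write $d_\Theta\gamma=(-d_A\gamma,\gamma\Phi)$ for the infinitesimal gauge action and $\sD_\Theta=(d_\Theta^*,D\fS_\Theta)$ for the deformation operator. We have
\[
\fS(\Theta+\zeta)=\fS(\Theta)+D\fS_\Theta\zeta+\{\zeta,\zeta\},
\]
where $\{\cdot,\cdot\}$ is a pointwise bilinear form.

Suppose that $M_\fs$ is finite, and let $\Theta_0=(A_0,\Phi_0)$ be one of its points, on the bundle $E_0=\CC\oplus L$. Its stabilizer in the gauge group is trivial. The circle action lifts to $\operatorname{diag}(1,e^{i\theta})$, which fixes $\Theta_0$ and has weight one on the summand $L$ of $\su(E_0)=\RR\oplus L$. The weight-zero part of $\sD_{\Theta_0}$ is the Seiberg--Witten deformation operator, which is invertible. Hence the kernel $H^1$ of $\sD_{\Theta_0}$ and the kernel $H^2$ of its adjoint are complex representations of weight one.

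Since $L^2_1\subset L^4$, for small $v\in H^1$ the equations
\begin{equation}\label{eq:kuranishi}
d_{\Theta_0}^*\zeta=0,\qquad \operatorname{pr}_{H^1}\zeta=v,\qquad \fS(\Theta_0+\zeta)=\psi_1\in H^2
\end{equation}
have a unique solution $(\zeta,\psi_1)$ with $\zeta$ small in $L^2_1$. The zeros of $v\mapsto\psi_1$ parametrize the monopoles on $E_0$ near $[\Theta_0]$.

The determinant line of $\sD_\Theta$, and hence $\sM^{*,0}$, is oriented by the complex orientation for $D_A$ and Donaldson's orientation for $d_A^*+d_A^+$ determined by $w$. Donaldson's orientations for successive values of $c_2$ correspond under excision, when the deformation space of the framed one-instanton on $\CC^2$ has its complex orientation \cite[\S3]{DonOrient}, \cite[\S7.1]{DK}. Let $\sgn(\Theta_0)=\pm1$ compare the orientation of $\det\sD_{\Theta_0}$ with the complex orientations of $H^1$ and $H^2$. By \cite[\S2, Lemma 2.6]{FL2b},
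\begin{equation}\label{eq:sign}
\sum_{[\Theta_0]\in M_\fs}\sgn(\Theta_0)=(-1)^{\frac14(w-\xi)^2}SW_Y(\fs).
\end{equation}

\subsection{Links and the cobordism}\label{subsec:cobordism}
The following facts come from \cite[\S3]{FL2b} and \cite[\S2]{KM}. Let $z=z_1\cdots z_k$ be a product of classes of surfaces, of degree two, and of points, of degree four. The class $\mu(z_i)=-\frac14p_1/z_i$ of the universal $\mathrm{SO}(3)$ bundle has a geometric representative $\sV(z_i)$. It is a closed, cooriented, stratified subset, with a rational multiplicity, of the space of irreducible connections modulo gauge over a neighborhood $U_i$ of the surface or point. Irreducible monopoles restrict to irreducible connections on $U_i$. All intersections of the $\sV(z_i)$ with $\sM^{*,0}$, and with its analogues for smaller $c_2$, are transverse, and
\begin{equation}\label{eq:general}
\sum_{\{i:\,y\in\bar U_i\}}\deg z_i\le4\qquad\text{for every }y\in Y.
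\end{equation}
There is also a representative $\sW$ for the first Chern class of the weight-one line bundle over $\sM^{*,0}/S^1$.

Suppose that $n\ge1$ and $\deg z=2d$ with $\delta\le d\le N$. Then $\bigcap_i\sV(z_i)\cap\sW^{N-d}$ is a one-manifold in $\sM^{*,0}/S^1$. It is compact outside any neighborhood of the ideal anti-self-dual and Seiberg--Witten strata. Let $\#_\fs(z)$ be its intersection number with the \emph{link} of $M_\fs\times\operatorname{Sym}^\ell(Y)$, that is, with the boundary of a small neighborhood modulo $S^1$. This number does not depend on the neighborhood, and it is zero if $\ell<0$. We orient links by the rule that gives $\CC\PP^N$ its complex orientation as the link of $0\in\CC^{N+1}$. Counting the ends of the one-manifold gives
\begin{equation}\label{eq:cobordism}
\sum_\fs\#_\fs(z)=
\begin{cases}-2^{n-1}D^w_Y(z)&\text{if }d=\delta,\\ 0&\text{if }d>\delta.\end{cases}
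\end{equation}
Effectiveness implies that $\#_\fs(z)=0$ whenever $SW_Y(\fs)=0$. Formulas in $z$ extend to real homology classes by multilinearity.

If $M_\fs$ is finite and $\ell=0$, the link of each of its points is the zero set in $\PP(H^1)$ of a section of $H^2\otimes\sO(1)$, and the universal bundle there is $\RR\oplus(\sO(1)\otimes L)$. Thus, as in \cite[Theorem 4.13]{FL2b},
\begin{equation}\label{eq:levelzero}
\#_\fs(h^{d-2m}x^m)=(-1)^{\frac14(w-\xi)^2}SW_Y(\fs)\big(-\tfrac12\langle\xi,h\rangle\big)^{d-2m}\big(-\tfrac14\big)^m .
\end{equation}

\section{Gluing one instanton to a Seiberg--Witten monopole}\label{sec:gluing}

In this section and the next, $M_\fs$ is finite, $\ell=1$, and $\Theta_0$ is as in \S\ref{subsec:kuranishi}. We state the gluing theorem in \S\ref{subsec:splicing} and prove the linear estimates in \S\ref{subsec:linear}. In \S\ref{subsec:tube} we build a tubular neighborhood of the spliced pairs, and in \S\ref{subsec:neck} we show that it contains every monopole near $\{[\Theta_0]\}\times Y$. The equations are solved in \S\ref{subsec:solve}.

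\subsection{The standard instanton}
Identify $\RR^4$ with $\HH$. The standard instanton $I$ has connection matrix
\[
\alpha=\frac{\operatorname{Im}(x\,d\bar x)}{|x|^2(1+|x|^2)}
\]
on $\HH\setminus\{0\}$, and extends over the origin after the gauge change $x/|x|$. As a form with values in $\operatorname{Im}\HH=\su(S^+)$, where $S^+$ is the positive spin space, $\alpha$ is $\mathrm{SO}(4)$-equivariant. Let $\fa$ be the eight-dimensional space of vector fields $V(x)=q_0+q_1x$ with $q_0,q_1\in\HH$. We use three classical facts \cite{AHS,tHooft,UhlRem}.

\begin{enumerate}
\item[(I1)] A non-flat anti-self-dual connection on $\RR^4$ of energy at most $8\pi^2$ is isomorphic to a translated and dilated copy of $I$. The automorphisms of $I$ are $\pm1$, and $|F_I|$ is a multiple of $(1+|x|^2)^{-2}$.
\item[(I2)] The solutions of $d_I^*a=0=d_I^+a$ that tend to zero at infinity are the forms $\iota_VF_I$ with $V\in\fa$.
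\item[(I3)] No non-zero solution of $D_I\varphi=0$ tends to zero at infinity. If $o$ spans the invariant line in $S^+\otimes S^+$, the negative spinor $|x|^{-1}(1+|x|^2)^{-3/2}\,x\cdot o$ is annihilated by $D_I^*$.
\end{enumerate}
To see that the list in (I2) is complete, note that $d_I^*+d_I^+$ complexifies to two copies of the Dirac operator on negative spinors with adjoint coefficients. Decaying solutions of that operator extend conformally to $S^4$, where its kernel has dimension four.

\subsection{Gluing data and the gluing theorem}\label{subsec:splicing}
A gluing parameter $g=(y,\la,\rho)$ consists of a point $y\in Y$, a scale $\la>0$, and a Lie algebra isomorphism $\rho:\La^+_y=\su(W^+_y)\to\su(E_0)_y$. It is determined by $\la\operatorname{pr}_L\circ\rho$, which is an arbitrary non-zero null vector in $\La^+\otimes_\RR L$. So the gluing parameters form the complement of the zero section in the bundle of quadric cones
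\[
G=\{g\in\La^+\otimes_\RR L:\ g\cdot g=0\in L^2\}.
\]
The circle acts on $G$ by scalar multiplication. We orient $G$ by the orientation of $Y$ and the complex structure of the fibers. For $g\neq0$, let
\[
O_g\subset(W^+\otimes E_0)_y
\]
be the complex line annihilated by $\eta\otimes1+1\otimes\rho(\eta)$ for all $\eta\in\su(W^+_y)$.

Fix a smooth non-decreasing function $\beta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $x$ be normal coordinates at $y$, let $r=\dist(y,\cdot)$, and put $\beta_g=\beta(r/\sqrt\la)$. Trivialize $W$ and $E_0$ by radial parallel transport, so that $A_0=d+a_y$ with $a_y=O(r)$. For small $\la$, define the spliced pair
\[
\Theta_g=(A_g,\Phi_g)=\big(d+\beta_ga_y+(1-\beta_g)\rho(\alpha_\la),\ \beta_g\Phi_0\big),
\]
where $\alpha_\la$ is the pullback of $\alpha$ by $x\mapsto x/\la$. This is a pair on $E_0|_{Y\setminus\{y\}}$, equal to $\Theta_0$ for $r\ge2\sqrt\la$. It extends smoothly over $y$ on a bundle $E_g$ with $c_2(E_g)=c_2(E_0)+1$. For $g=0$ we put $E_g=E_0$ and $O_g=0$.

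\begin{thm}\label{thm:gluing}
On a neighborhood of $\{0\}\times Y$ in $H^1\times G$ there are circle-equivariant families of pairs $\Theta(v,g)$ on $E_g$, and of bounded vectors $\psi(v,g)=(\psi_1,\psi_2)\in H^2\oplus O_g$, with the following properties.
\begin{enumerate}
\item Both families are smooth where $g\ne0$. At $g=0$, the vector $\psi_1$ is continuous, and $\Theta(v,g)$ is continuous in $C^\infty_{\mathrm{loc}}(Y\setminus\{y\})$.
\item Sending $(v,g)$ to $[\Theta(v,g)]$, with the point $y$ adjoined if $g=0$, identifies $\psi^{-1}(0)$ with a neighborhood of $\{[\Theta_0]\}\times Y$ in the space of ideal monopoles.
\item Where $g\ne0$, the section $\psi$ vanishes transversely. There the identification is a diffeomorphism onto an open subset of $\sM^{*,0}$, and it multiplies orientations by $-\sgn(\Theta_0)$.
\end{enumerate}
\end{thm}

\subsection{Linear estimates}\label{subsec:linear}
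Constants $C$ are independent of $g$, and $o(1)$ refers to $\la\to0$. Write $d_g$ and $\sD_g$ for the operators at $\Theta_g$. To \emph{rescale} at length $t$ is to pull back by $x\mapsto tx$ and multiply spinors by $t$. The monopole equations retain their form under rescaling, with $\vartheta$ multiplied by $t$.

Fix $p>4$. Let $\kappa\in(0,\frac12]$ be a constant, to be chosen in \S\ref{subsec:neck}, and put
\[
\hr=\la+r,\qquad \omega=\hr^\kappa+(\la/\hr)^\kappa .
\]
Let $B_z$ be the ball about $z\in Y$ whose radius is a small fixed multiple of $\hr(z)$. For $k=0,1$ define
\[
\|f\|_k=\sup_{z\in Y}\frac{\hr(z)^{2-k}}{\omega(z)}\sum_{j\le k}\hr(z)^{j-4/p}\|\nabla_{A_g}^jf\|_{L^p(B_z)},
\qquad \|\gamma\|_2=\sup|\gamma|+\|d_g\gamma\|_1 .
\]
We use $\|\cdot\|_2$ for infinitesimal gauge transformations, $\|\cdot\|_1$ for deformations of pairs, and $\|\cdot\|_0$ for values of $\sD_g$.

On the balls $B_z$ rescaled to unit size, the metric and $\Theta_g$ have uniformly bounded geometry. The Sobolev and interior elliptic estimates therefore give
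\begin{equation}\label{eq:local}
|\zeta|\le C\|\zeta\|_1\,\omega/\hr,\qquad
\|\zeta\|_1\le C\big(\|\sD_g\zeta\|_0+\sup\hr|\zeta|/\omega\big).
\end{equation}
As $\omega$ is bounded, we also have $\|\{\zeta,\zeta'\}\|_0\le C\|\zeta\|_1\|\zeta'\|_1$ and $\|\gamma f\|_k\le C\|\gamma\|_2\|f\|_k$. The reason for the choice of $\omega$ is that $\int\omega\,dr/\hr\le C$. Summing H\"older's inequality over dyadic shells in $\hr$ thus gives
\begin{equation}\label{eq:sum}
\|f\|_{L^2}+\sup_z\int_Y|f|\dist(z,\cdot)^{-2}\le C\|f\|_0 .
\end{equation}
Finally, $\fS(\Theta_g)$ is supported in $r\le2\sqrt\la$. Its curvature component is bounded, because the metric is Euclidean up to $O(r^2)$, and its spinor component is $O(\la^{-1/2})$. Hence
\begin{equation}\label{eq:error}
\|\fS(\Theta_g)\|_0\le C\la^{(1-\kappa)/2}.
\end{equation}

We next transplant the kernels and cokernels of the two pieces. For $\zeta=(a,\varphi)$, let $\hat a$ be the rescaling of $\rho^{-1}a$ at length $\la$. Define $\pi_g\zeta\in H^1$, $\Pi_g\zeta\in\fa^*$, and $J_g\psi$ for $\psi\in H^2\oplus O_g$ by
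\begin{gather*}
\pi_g\zeta=\operatorname{pr}_{H^1}(\beta_g\zeta),\qquad
(\Pi_g\zeta)(V)=\int_{\RR^4}\beta'(|x|)\langle\hat a,\iota_VF_I\rangle,\\
J_g\psi=\beta_g\psi_1+\la^{-2}\beta'(r/\la)\,\frac xr\cdot\psi_2 .
\end{gather*}
These operators are uniformly bounded in our norms.

\begin{lem}\label{lem:linear}
For small $\la$, the operator
\[
\sL_g(\zeta,\psi)=(\sD_g\zeta-J_g\psi,\ \Pi_g\zeta,\ \pi_g\zeta)
\]
has a uniformly bounded inverse.
\end{lem}

\begin{proof}
The index of $\sD_g$ is $\dim_\RR H^1-\dim_\RR H^2+6$, so $\sL_g$ has index zero. If the lemma fails, there is a sequence with $\la_i\to0$, $\|\zeta_i\|_1+|\psi^i|=1$, and $\sL_{g_i}(\zeta_i,\psi^i)\to0$. We pass to subsequences freely, and assume that $y_i$, $\rho_i$, $\psi^i$ converge to $y$, $\rho$, $\psi$. The three limits below are locally uniform, since $L^p_1\subset C^0$ is compact.

On $Y\setminus\{y\}$, the $\zeta_i$ converge to a solution of $\sD_{\Theta_0}\zeta=\psi_1$ with $|\zeta|\le Cr^{\kappa-1}$. This bound makes the equation valid across $y$. Since $H^2$ is orthogonal to the image, $\psi_1=0$ and $\zeta\in H^1$. By dominated convergence $\zeta=\lim\pi_{g_i}\zeta_i=0$.

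Rescaled at length $\la_i$, the $\zeta_i$ converge on $\RR^4$ to $(a,\varphi)=O(|x|^{-1-\kappa})$, where
\[
d_I^*a=0=d_I^+a,\qquad D_I\varphi=\beta'(|x|)\,|x|^{-1}x\cdot\psi_2 .
\]
Pairing the last equation with the negative spinor in (I3) gives $\psi_2=0$, and then $\varphi=0$. By (I2) and $\Pi_{g_i}\zeta_i\to0$, we also have $a=0$.

So $\psi^i\to0$. By \eqref{eq:local}, there are points $z_i$ at which $\hr|\zeta_i|/\omega$ is bounded away from zero. The first two limits show that $r_i=r(z_i)$ satisfies $\la_i\ll r_i\ll1$. Rescale $\zeta_i/\omega(z_i)$ at length $r_i$. The limit is a non-zero solution of the flat, uncoupled equations on $\RR^4\setminus\{0\}$, bounded by $C(|x|^{\kappa-1}+|x|^{-\kappa-1})$. Its components are harmonic, extend over the origin, and tend to zero at infinity. They must vanish, which is a contradiction.
\end{proof}

\begin{lem}\label{lem:laplace}
For small $\la$, the operator $d_g^*d_g$ is invertible, and $\|\gamma\|_2\le C\|d_g^*d_g\gamma\|_0$.
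\end{lem}

\begin{proof}
Put $f=d_g^*d_g\gamma$. With the operator norm on $\su(2)$, we have $f=\nabla^*\nabla\gamma+|\Phi_g|^2\gamma$. The potential converges in $L^2$ to $|\Psi|^2\not\equiv0$, so the scalar operator $\Delta+|\Phi_g|^2$ is uniformly positive. Kato's inequality gives $\|\gamma\|_{L^2}\le C\|f\|_{L^2}$, hence invertibility, and also $\Delta|\gamma|\le|f|$. Green's formula and \eqref{eq:sum} now yield $\sup|\gamma|\le C\|f\|_0$.

By gauge equivariance, $\sD_gd_g\gamma=(f,\gamma\cdot\fS(\Theta_g))$. Integration by parts bounds $\Pi_gd_g\gamma$ and $\pi_gd_g\gamma$ by $C\sup|\gamma|$. Lemma \ref{lem:linear}, applied to $(d_g\gamma,0)$, therefore gives $\|d_g\gamma\|_1\le C\|f\|_0$.
\end{proof}

\subsection{A tubular neighborhood of the spliced pairs}\label{subsec:tube}
Let
\[
\sN_\epsilon=\{(g,\zeta):\ 0<\la<\epsilon,\ \|\zeta\|_1<\epsilon,\ d_g^*\zeta=0,\ \Pi_g\zeta=0\}.
\]
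By Lemma \ref{lem:linear}, this is an open subset of a Banach vector bundle. Call a sequence $(g_i,\zeta_i)$ \emph{small} if $\la_i\to0$ and $\|\zeta_i\|_1\to0$.

\begin{prop}\label{prop:tube}
For small $\epsilon$, the map $(g,\zeta)\mapsto[\Theta_g+\zeta]$ is a diffeomorphism from $\sN_\epsilon$ onto an open set of $L^p_1$ pairs modulo gauge. For any small sequence $(g_i,\zeta_i)$, the classes $[\Theta_{g_i}+\zeta_i]$ are eventually the images of a small sequence in $\sN_\epsilon$.
\end{prop}

\begin{proof}
\emph{Step 1: varying $g$.} Fix $g$ and identify $T_yY$ with $\HH$. For small $V=q_0+q_1x\in\fa$, put $q=1+q_1$. The pullback of $\alpha$ by $x\mapsto x+V(x)$ has center $-q^{-1}q_0$ and scale $|q|^{-1}$, and is rotated by $\Ad q$. Accordingly, define a chart of $G$ by
\begin{equation}\label{eq:chart}
g(V)=\big(\exp_y(-\la q^{-1}q_0),\ \la/|q|,\ \rho\circ\Ad q\big),
\end{equation}
with the last entry carried to the new center by parallel transport.

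Rescaled at length $\la$, the family $V\mapsto\Theta_{g(V)}$ converges smoothly on compact sets to this Euclidean family as $\la\to0$. Identify $E_{g(V)}$ with $E_g$ by maps that also converge and that equal the identity of $E_0$ for $r\ge\la$. In that region, $\Theta_{g(V)}-\Theta_g$ and its $V$-derivatives are supported in $r\le3\sqrt\la$ and bounded by $C(1+\la^2r^{-3})$, and a space derivative costs a factor $C/r$. So the region $r\ge R\la$ contributes only $O(R^{-1})+o(1)$ to their norms $\|\cdot\|_1$. In particular, $V\mapsto\Theta_{g(V)}-\Theta_g$ is uniformly bounded in $C^2$.

By Cartan's formula, the derivative of the Euclidean family at $V=0$ is $\iota_VF_I+d_I\gamma$, where $\gamma$ is smooth and equals $\alpha(V)=O(|x|^{-2})$ for $|x|\ge1$. Transplant $-\gamma$ to $Y$ and multiply it by $1-\beta_g$ to obtain $\gamma_V$, with $\|\gamma_V\|_2\le C|V|$. Write the derivative of $\Theta_{g(V)}$ at $V=0$ as $k_V+d_g\gamma_V$. The rescaling of $k_V$ converges on compact sets to the coclosed form $\iota_VF_I$, and $k_V$ obeys the same estimate as above on $r\ge R\la$. Therefore $\|d_g^*k_V\|_0\le o(1)|V|$, and $V\mapsto\Pi_gk_V$ converges to an isomorphism $\fa\to\fa^*$.

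\emph{Step 2: local existence and uniqueness.} Consider
\[
\sF(V,\gamma;\zeta)=\big(d_{g(V)}^*,\Pi_{g(V)}\big)\big(e^\gamma(\Theta_g+\zeta)-\Theta_{g(V)}\big).
\]
By Step 1 and the multiplication estimates, $\sF$ is uniformly bounded in $C^2$ on a fixed ball. It vanishes at the origin, where its derivative in $(V,\gamma)$ is
\[
(V,\gamma)\longmapsto(d_g^*,\Pi_g)\big(d_g(\gamma-\gamma_V)-k_V\big).
\]
In the variables $(\gamma-\gamma_V,V)$ this operator is triangular up to $o(1)$. Its diagonal entries are uniformly invertible, by Lemma \ref{lem:laplace} and Step 1. The implicit function theorem applies with uniform constants: for small $\|\zeta\|_1$, the equation $\sF=0$ has exactly one solution $(V,\gamma)$ in a ball of fixed radius. The solution is smooth in $\zeta$, and $|V|+\|\gamma\|_2\le C\|\zeta\|_1$. This proves the last assertion. It also provides smooth local inverses, once we know that the map is injective.

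\emph{Step 3: injectivity.} Suppose that $u_i(\Theta_{g_i}+\zeta_i)=\Theta_{g_i'}+\zeta_i'$ for two small sequences in $\sN_\epsilon$. It suffices to show that $g_i=g_i'$ and $u_i=1$ along a subsequence.

By \eqref{eq:sum}, $|F_{A_{g_i}}|-|F_{A_{g_i'}}|\to0$ in $L^2$. The shape of $|F_I|$ then forces $\la_i'/\la_i\to1$ and $\dist(y_i,y_i')/\la_i\to0$. Assume that $y_i$, $\rho_i$, $\rho_i'$ converge to $y$, $\rho$, $\rho'$. For $r\ge\la_i$, the map $u_i$ is an automorphism of $E_0$, and the transformation law for connections gives
\[
|\nabla_{A_0}u_i|\le o(1)\,\omega/\hr+C\la_i^2r^{-3}.
\]
Away from $y$, the $u_i$ converge to an automorphism of $\Theta_0$, which must be $1$. Integrating inward along rays, we find
\begin{equation}\label{eq:u}
|u_i-1|\le o(1)+C\la_i^2r^{-2}\qquad(r\ge\la_i).
\end{equation}
Rescaled at length $\la_i$, the $u_i$ converge to an isomorphism from $\rho(\alpha)$ to $\rho'(\alpha)$. By (I1) it is constant on $\HH\setminus\{0\}$, and by \eqref{eq:u} the constant is $1$. Hence $\rho=\rho'$, so $g_i'=g_i(V_i)$ with $V_i\to0$, and $u_i\to1$ uniformly on $Y$. The transformation law and its first derivative now give $u_i=e^{\gamma_i}$ with $\|\gamma_i\|_2\to0$. Both $(V_i,\gamma_i)$ and $(0,0)$ solve $\sF(\cdot,\cdot\,;\zeta_i)=0$, so they coincide by Step 2.
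\end{proof}

\subsection{Monopoles near the level-one stratum}\label{subsec:neck}

\begin{prop}\label{prop:neck}
If $\kappa$ is small enough, every sequence in $\sM$ converging to a point of $\{[\Theta_0]\}\times Y$ has a subsequence of the form $[\Theta_{g_i}+\zeta_i]$ with $(g_i,\zeta_i)$ small.
\end{prop}

\begin{proof}
Call the sequence $(A_i,\Phi_i)$. Let $y_i$ be a maximum point of $|F_{A_i}|$, and write the maximum as $|F_I(0)|\la_i^{-2}$. Rescale about $y_i$ at length $\la_i$. The rescaled curvatures are bounded and the rescaled spinors tend to zero. By Uhlenbeck's theorem \cite{UhlLp}, elliptic regularity and (I1), a subsequence converges smoothly on compact sets, up to gauge, to $(I,0)$.

Fix a large $R$. On the neck $R\la_i\le r\le R^{-1}$, use the coordinate $s=\log r\in[s_-,s_+]$ and multiply the metric by $r^{-2}$, so that it is nearly cylindrical. In this metric $F=F_{A_i}$ satisfies $|F^+|\le Ce^{2s}$. The limit $I$ accounts for the whole mass $8\pi^2$. For large $i$, the neck extended by a bounded length at each end therefore carries energy at most $CR^{-4}$. Put
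\[
\sE(s)=e^{2s}+\|F\|_{L^2([s-5,s+5]\times S^3)}\le CR^{-2}.
\]

There is a trivialization over the neck, extended by one at each end, whose connection matrix $a$ satisfies
\begin{equation}\label{eq:neckgauge}
\|a\|_{L^p_1([s-1,s+1]\times S^3)}\le C\sE(s).
\end{equation}
Indeed, on balls this follows from Uhlenbeck's Coulomb gauge and the interior estimate for $d^*a=0$, $d^+a+(a\wedge a)^+=F^+$. On a connected overlap, two such trivializations differ by a map within $C\sE$ of a constant in $L^p_2$. We patch them by absorbing the constant and cutting off the logarithm of the remainder. Each band is a union of two balls with connected overlap, and we then patch consecutive bands in order.

We improve the bound on $\sE$. Fix $s_0\in[s_-,s_+]$, and put
\[
\phi(s)=e^{-2\kappa|s-s_0|},\qquad
\mathcal J=\int_{s_-}^{s_+}\phi\,\sE^2\,ds,\qquad
\mathcal R=R^{-4}\big(\phi(s_-)+\phi(s_+)\big).
\]
Note that $\int_{s_-}^{s_+}\phi e^{4s}ds\le C\mathcal R$. Multiply the identity
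\[
(|F|^2-2|F^+|^2)\operatorname{vol}=d\operatorname{tr}\big(a\wedge da+\tfrac23a\wedge a\wedge a\big)
\]
by $\phi$, cut off just beyond the two ends, and integrate by parts. Since $|\phi'|\le2\kappa\phi$, the bound \eqref{eq:neckgauge} gives the first of the inequalities
\[
\int_{\mathrm{neck}}\phi|F|^2\le C\kappa\mathcal J+C\mathcal R,\qquad
\mathcal J+\sE(s_0)^2\le C\int_{\mathrm{neck}}\phi|F|^2+C\mathcal R .
\]
The second follows from the definition of $\sE$. The constants do not depend on $\kappa$, on $R$, or on the sequence. We now fix $\kappa$ so small that the term $C\kappa\mathcal J$ can be absorbed. Then $\sE(s_0)^2\le C\mathcal R$, which says that
\[
\sE\le CR^{-2}\big((R\la_i/r)^\kappa+(Rr)^\kappa\big)\le CR^{\kappa-2}\omega .
\]

At the outer end of the neck there is a second trivialization, given by the convergence to $A_0$ and the radial gauge of $A_0$. At the inner end there is one given by the convergence to $\alpha$. In both, the connection matrix is $O(R^{-2})$ in $L^p_1$. Patch them to the neck trivialization as before. The outer constant is absorbed into the neck trivialization, and the inner constant defines $\rho_i$. This identifies our bundle with $E_{g_i}$, where $g_i=(y_i,\la_i,\rho_i)$.

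Put $\zeta_i=(A_i,\Phi_i)-\Theta_{g_i}$. The contribution to $\|\zeta_i\|_1$ from outside the extended neck tends to zero, by the two smooth convergences. On the extended neck, each of the two connection matrices contributes at most $CR^{\kappa-2}$. The two spinors are bounded in $L^p_1$ on unit bands, by the uniform bound on $\Phi_i$ and the Dirac equation, so they contribute at most $C\sup r/\omega\le CR^{\kappa-1}$. Thus $\limsup\|\zeta_i\|_1\le CR^{\kappa-1}$. Letting $R$ tend to infinity slowly with $i$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gluing}}\label{subsec:solve}
For $g\ne0$, we look for $(g,\zeta)\in\sN_\epsilon$ and $\psi\in H^2\oplus O_g$ with
\[
\pi_g\zeta=v,\qquad\fS(\Theta_g+\zeta)=J_g\psi .
\]
This is the equation $\sL_g(\zeta,\psi)=(-\fS(\Theta_g)-\{\zeta,\zeta\},0,v)$. Fix $\epsilon$ small, and then take $|v|$ and $\la$ small. Lemma \ref{lem:linear}, the estimate \eqref{eq:error}, and the contraction principle give a unique solution with $\|\zeta\|_1<\epsilon$. It is smooth and equivariant in $(v,g)$, and
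\[
\|\zeta\|_1+|\psi|\le C\big(|v|+\la^{(1-\kappa)/2}\big).
\]
Put $\Theta(v,g)=\Theta_g+\zeta$. For $g=0$, use the solution of \eqref{eq:kuranishi}.

Let $(v_i,g_i)$ tend to a point $(v,0)$ over $y$. By elliptic regularity, a subsequence of the solutions converges smoothly away from $y$. The limit is small in $L^2_1(Y)$ by \eqref{eq:sum}, and it solves \eqref{eq:kuranishi}. Uniqueness for that equation proves (1).

The map in (2) is continuous by (1) and the compactness theorem. It is injective by Proposition \ref{prop:tube} and the Kuranishi model. By Propositions \ref{prop:neck} and \ref{prop:tube}, a point of $\sM$ close enough to $\{[\Theta_0]\}\times Y$ comes from some $(g,\zeta)\in\sN_\epsilon$ with $\la$ and $\|\zeta\|_1$ as small as we please. By uniqueness it equals $[\Theta(\pi_g\zeta,g)]$, with $\psi=0$. Nearby ideal monopoles of level one are covered by the Kuranishi model. Since the domain is locally compact and the target is Hausdorff, this proves (2) after shrinking the domain.

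In $\sN_\epsilon$, our solutions form the transverse preimage under $\fS$ of the subbundle $\operatorname{im}J_g$. At a zero, therefore, $d\psi$ has the same kernel and cokernel as the linearized monopole equation. The circle acts freely where $g\ne0$, so these zeros lie in $\sM^{*,0}$, where the cokernel vanishes. This proves (3) except for the sign.

The linearized equation remains invertible as $\zeta$ is scaled to zero, so orientations may be compared at $\zeta=0$. There our construction identifies $\det\sD_g$ with
\[
\det(H^1\oplus\fa)\otimes\det(H^2\oplus O_g)^*
\]
by splicing kernels and cokernels, where $\fa=T_gG$ through \eqref{eq:chart}. This is the excision isomorphism. Because $F_I$ has type $(1,1)$, the complex orientation of the forms $\iota_VF_I$ corresponds to the standard orientation of $(q_0,q_1)\in\HH^2$. With that orientation of $T_gG$, the sign would be $\sgn(\Theta_0)$, by \S\ref{subsec:kuranishi}.

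It remains to see that the chart \eqref{eq:chart} reverses orientation. The variable $q_0$ gives the orientation of $Y$. Choose frames in which $\rho$ is the identity and $\su(E_0)_y=\RR i\oplus\CC j$. The fiber of $G$ is parametrized holomorphically by $f\in\CC\oplus\CC j=\HH$, through $\eta\mapsto\operatorname{pr}_{\CC j}(f\eta\bar f)$. The point $f$ has rotation $\Ad f$ and scale $|f|^2$, whereas $q$ has rotation $\Ad q$ and scale $\la/|q|$. The angular directions agree and the radial directions are opposite. \qed

\section{Intersection with the link of a level-one stratum}\label{sec:link}

We realize the link as a complete intersection, identify the cohomology classes on it, and prove Theorem \ref{thm:link}. Cohomology has real coefficients, and pullbacks from $Y$ are understood.

\subsection{The link and the Euler class of the obstruction}
Consider a small sphere $|v|^2+\la^2=\mathrm{const}$ of generic radius in $H^1\times G$. Its quotient by the circle is the bundle of quadrics
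\[
P=\{g\cdot g=0\}\subset\PP:=\PP(H^1\oplus\La^+\otimes L)\longrightarrow Y .
\]
Put $t=c_1(\sO(1))$. The set $P_0=\{g=0\}$ is empty or has real codimension four in $P$. Along the connected manifold $P\setminus P_0$, the section $g\cdot g$ of $\sO(2)\otimes L^2$ vanishes transversely. Thus $P$ has a fundamental class, which is dual in $\PP$ to $2(t+\xi)$.

By Theorem \ref{thm:gluing}, the link of $\{[\Theta_0]\}\times Y$ is $Z=\{\psi=0\}\subset P$. The determinant is a quadratic map $W^+\otimes E_0\to\det W^+\otimes\det E_0$. It is non-zero on each line $O_g$. Its target has first Chern class $\La$ and circle weight one. Hence $Z$ is the zero set of
\begin{equation}\label{eq:section}
(\psi_1,\ \la\det\psi_2),\quad\text{a section of}\quad\sO(1)\otimes\big(H^2\oplus(\det W^+\otimes\det E_0)\big).
\end{equation}
This section is continuous on all of $P$, because $\psi_2$ is bounded. It vanishes with multiplicity two along $Z\setminus P_0$. The Euler class of its bundle is $t^{\dim_\CC H^2}(t+\La)$.

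\subsection{Cohomology classes}
Define classes on $P$ by
\[
\bar\mu(h)=\PD[h]-\tfrac12\langle\xi,h\rangle t,\qquad\bar\mu(x)=\PD[x]-\tfrac14t^2 .
\]
Let $z=z_1\cdots z_k$ have degree $2N$. Let $T_i\subset P$ be the closed set where either $g=0$ and $y\in\bar U_i$, or the connection of $\Theta(v,g)$ is reducible on $U_i$. By Theorem \ref{thm:gluing}(1), restriction maps $P\setminus T_i$ continuously to the space of irreducible connections modulo gauge on $U_i$.

\begin{lem}\label{lem:mu}
The pullback of $\mu(z_i)$ to $P\setminus T_i$ is the restriction of $\bar\mu(z_i)$.
\end{lem}

\begin{proof}
Let $\Gamma\subset P\times Y$ be the graph of $P\to Y$, and let $\Gamma_0$ be its part over $P_0$. The bundles $\su(E_g)$ form an $\mathrm{SO}(3)$ bundle over $(P\times Y)\setminus\Gamma_0$, which equals $\RR\oplus(\sO(1)\boxtimes L)$ off $\Gamma$. By the Thom isomorphism, its first Pontrjagin class is $(t\times1+1\times\xi)^2$ plus a multiple of the pullback of the diagonal class of $Y\times Y$. Restriction to a copy of $Y$ with $g\neq0$ shows that the multiple is $-4$. Now multiply by $-\frac14$ and take the slant product with $z_i$.
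\end{proof}

\subsection{Proof of Theorem \ref{thm:link}}
Let $C_i\subset P$ be the union of $T_i$ and the preimage of $\sV(z_i)$; it is closed. The representative $\sV(z_i)$ defines a class in $H^*(P\setminus T_i,P\setminus C_i)$. By Lemma \ref{lem:mu}, this class and $\bar\mu(z_i)$ have the same image in $H^*(P\setminus T_i)$. The Mayer--Vietoris sequence
\[
H^*(P,P\setminus C_i)\to H^*(P)\oplus H^*(P\setminus T_i,P\setminus C_i)\to H^*(P\setminus T_i)
\]
shows that both come from a single class supported on $C_i$. The product of these classes with the relative Euler class of \eqref{eq:section} is supported on $Z\cap\bigcap_iC_i$.

Points of $Z$ are irreducible on each $U_i$, so they lie in $T_i$ only when $g=0$ and $y\in\bar U_i$. By \eqref{eq:general}, a point of $Z\cap P_0\cap\bigcap_iC_i$ would give an irreducible monopole on $E_0$ lying on representatives of total codimension at least $2N-4$. Modulo the circle, such monopoles form a manifold of dimension $2N-5$, so there is no such point. Hence $Z\cap\bigcap_iC_i$ is exactly the finite transverse intersection that defines the link pairing. Taking account of the multiplicity two and of Theorem \ref{thm:gluing}(3), the contribution of $\Theta_0$ to $\#_\fs(z)$ is $-\sgn(\Theta_0)$ times
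\[
\frac12\int_P\bar\mu(z)\,t^{\dim_\CC H^2}(t+\La)=\int_\PP\bar\mu(z)\,t^{\dim_\CC H^2}(t+\La)(t+\xi).
\]
To integrate a class of top degree over $\PP$, one sets $t=1$, divides by the total Chern class
\[
c(H^1\oplus\La^+\otimes L)=(1+\xi)\big((1+\xi)^2-p_1(\La^+)\big),
\]
and integrates over $Y$. The factor $1+\xi$ cancels, leaving the integral in Theorem \ref{thm:link}. Summing over $M_\fs$ with \eqref{eq:sign} completes the proof. \qed

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Reduction to a good class}
If $e_1,e_2$ is a hyperbolic pair in $B^\perp$, then $\La=e_1+(2-2\chi_h)e_2$ has the required square. We may take $w$ to be $\La$ plus any integral lift of $w_2(X)$.

Now let $\La,w$ be any classes as in Theorem \ref{thm:main}. Let $Y=X\#\overline{\CC\PP}^2$, with exceptional class $e$, and put $\tilde w=w+\PD[e]$. This class is good. By the blow-up formula \cite{FS}, $Y$ has SW-simple type and its basic classes are $K\pm\PD[e]$, with the same invariants as $K$. Thus $\La$ and $\tilde w$ satisfy the same conditions on $Y$. Moreover $c(Y)=c(X)+1$, and
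\[
\bSW_Y^{\tilde w}(h+se)=2\sinh(s)\,\bSW^w_X(h),\qquad
\frac{d}{ds}\Big|_{s=0}\bD_Y^{\tilde w}(h+se)=\bD^w_X(h).
\]
The second identity is the definition $D^w_X(z)=D^{\tilde w}_Y(ze)$. So \eqref{eq:main} for $X$ is the coefficient of $s$ in \eqref{eq:main} for $Y$. From now on we work on $Y$, and write $w$ for $\tilde w$ and $c$ for $c(Y)$.

\subsection{Vanishing in low degrees}
The class $u=w-\La$ is characteristic and $\La^2\equiv0\pmod4$, so $w^2\equiv u^2\equiv\sigma\pmod 4$. The admissible values of $\delta$ are therefore $\delta=c-4j$ with $j\in\ZZ$, and $D^w_Y$ vanishes in degrees other than $2\delta$. A basic class $K=c_1(\fs)$ satisfies $K^2=c_1^2$ and $K\cdot\La=0$. Its moduli space is finite, and \eqref{eq:dim} and \eqref{eq:level} become
\[
n=1+j,\qquad\ell=1-j .
\]
Writing $w-\xi=u+K=2a$, we also have
\[
\tfrac14(w-\xi)^2=a^2\equiv a\cdot u\equiv\tfrac12(w^2+K\cdot w)\pmod2 .
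\]
So the sign in \eqref{eq:sign} is the sign in the Seiberg--Witten series.

For a function $f$ of $K$, put $\sw f=\sum_\fs(-1)^{\frac12(w^2+K\cdot w)}SW_Y(\fs)f(K)$, and let
\[
S_d=\sw{\langle K,h\rangle^d},\qquad l=\langle\La,h\rangle,\qquad b=\langle K-\La,h\rangle .
\]
Then $\bSW_Y^w=\sum_dS_d/d!$. Terms with a negative index or exponent are omitted below. Conjugation of spin$^c$ structures multiplies $S_d$ by $(-1)^{\chi_h+w^2+d}=(-1)^{c+d}$, so $S_d=0$ unless $d\equiv c\pmod2$.

We claim that $S_d=0$ for $d<c-2$. Otherwise, let $d\le c-4$ be least with $S_d\ne0$. Take $\delta=c-4$, so that $\ell=0$ and $N=c-3$, and take $z=h^{d+1}x^m$ of degree $2N$. Equations \eqref{eq:cobordism} and \eqref{eq:levelzero} give
\[
0=\sw{b^{d+1}}=-(d+1)\,l\,S_d .
\]
But $\chi_h\ge2$, so $\La^2<0$ and $l$ is a non-zero polynomial in $h$. This contradiction proves the claim. It follows that $\sw{b^d}=0$ for $d<c-2$, and that
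\begin{equation}\label{eq:moments}
\begin{gathered}
\sw{b^{c-2}}=S_{c-2},\qquad\sw{b^{c-1}}=-(c-1)\,l\,S_{c-2},\\
\sw{b^c}=S_c+\tbinom c2l^2S_{c-2}.
\end{gathered}
\end{equation}

Next, $D^w_Y(h^{\delta-2m}x^m)=0$ for all $\delta<c$. If $j\ge2$, no basic class contributes to \eqref{eq:cobordism}. If $j=1$, then by \eqref{eq:levelzero} the invariant is a multiple of $\sw{b^{c-4-2m}}=0$. This proves the first line of \eqref{eq:main}.

\subsection{The leading terms}
Take $\delta=c$, so that $n=\ell=1$ and $N=c$. For a basic class, $3\xi^2+c_1^2-2\xi\cdot\La=4c_1^2+\La^2=4-4c$, and hence
\[
\frac{1+\La}{(1+\xi)^2-p_1(\La^+)}=1+(\La-2\xi)+(4-4c)\PD[x].
\]
Since $\langle\La-2\xi,h\rangle=l+2b$, Theorem \ref{thm:link} and \eqref{eq:cobordism} give, with $d=c-2m$,
\[
D^w_Y(h^dx^m)=(-1)^m2^{2-c}\sw{(1-3m)b^d+\tfrac d2\,l\,b^{d-1}+\tbinom d2(h\cdot h)\,b^{d-2}}.
\]
Substitute \eqref{eq:moments} for $m=1$ and $m=0$. The terms in $l$ cancel, and we obtain
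\[
D^w_Y(h^{c-2}x)=2^{3-c}S_{c-2},\qquad D^w_Y(h^c)=2^{2-c}\big(S_c+\tbinom c2(h\cdot h)S_{c-2}\big).
\]
Invariants with $\delta\ge c+4$ enter $\bD^w_Y$ only in degree at least $c+2$, and $S_{c\pm1}=0$. Therefore, modulo $h^{c+2}$,
\[
\bD^w_Y(h)\equiv2^{2-c}\left(\big(1+\tfrac12h\cdot h\big)\frac{S_{c-2}}{(c-2)!}+\frac{S_c}{c!}\right)\equiv2^{2-c}e^{\frac12h\cdot h}\,\bSW^w_Y(h).
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
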